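\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BG}{\mathsf{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bordered Toeplitz determinants with Fisher--Hartwig singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
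Basor, Ehrhardt, Gharakhloo, Its and Li proved a strong Szeg\H{o} theorem for Toeplitz determinants with one border and a smooth nonvanishing symbol of winding number zero. We extend their asymptotic formula to every nondegenerate Fisher--Hartwig symbol and to any number of borders. The formula holds when the Fourier coefficients of the borders lie below an explicit power, which is generically optimal. For one border with power-like coefficients, in particular for a border with Fisher--Hartwig singularities of its own, we also find the asymptotics at and beyond this threshold. As an application we treat the next-to-diagonal Ising correlations at and above the critical temperature.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic theory of the Toeplitz determinants $D_N[\phi]=\det(\phi_{k-l})_{k,l=0}^{N-1}$ has two main parts: the strong Szeg\H{o} theorem for regular symbols, and the Fisher--Hartwig formula for symbols with zeros, integrable singularities and jumps. Here $\phi_k=[\phi]_k$ is the $k$-th Fourier coefficient of a function $\phi$ on the unit circle $\T$. For \emph{bordered} Toeplitz determinants, which arise in the Ising model \cite{YP} and in ensembles of nonintersecting paths \cite{GL}, the first part was supplied in \cite{BEGIL}. This paper is about the second.

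A \emph{border} is a sequence $\psi=(\psi_k)_{k\ge0}$, for instance the Fourier coefficients of a function. For $N>q$ put
\begin{equation}\label{def}
D_N^B[\phi;\psi^1,\dots,\psi^q]=\det\begin{pmatrix}
\psi^1_0&\cdots&\psi^q_0&\phi_{-q}&\cdots&\phi_{1-N}\\
\psi^1_1&\cdots&\psi^q_1&\phi_{1-q}&\cdots&\phi_{2-N}\\
\vdots&&\vdots&\vdots&&\vdots\\
\psi^1_{N-1}&\cdots&\psi^q_{N-1}&\phi_{N-1-q}&\cdots&\phi_0
\end{pmatrix}.
\end{equation}
For $q=1$ this is the determinant of \cite{BEGIL}, with rows and columns in reverse order. Suppose that $\phi$ is smooth, has no zeros and has winding number zero, and let $\phi=\phi_+\phi_-$ be its Wiener--Hopf factorization. The main result of \cite{BEGIL} is that, for $\psi\in L^2(\T)$,
\begin{equation}\label{begil}
D_N^B[\phi;\psi]=G[\phi]^NE[\phi]\left(\frac{[\psi/\phi_-]_0}{[\phi_+]_0}+o(1)\right),
\end{equation}
where $G[\phi]$ and $E[\phi]$ are the Szeg\H{o} constants. The error is exponentially small for analytic data.

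Gharakhloo \cite{G} obtained the analogue for two borders built from $\phi$ and rational functions, and described a recursion for more borders. Exact formulae for multi-bordered determinants and for tilted Toeplitz minors are given in \cite{GL} and \cite{P}, and borders of the form $z^l\phi$ go back to \cite{BD,TW}. The asymptotic results of these papers concern regular $\phi$. For singular $\phi$, the closest work we know is the following. Minors of the Toeplitz matrix of one pure singularity are computed in \cite{GT}. The first column of the inverse Toeplitz matrix is analyzed for positive symbols without jumps in \cite{RS} (one singularity) and \cite{R} (several weak singularities). For restricted exponents, the finite section method \cite[Chap.~7]{BS} and Cramer's rule give convergence of $D_N^B/D_N$. The associated orthogonal polynomials are studied in \cite{MMS,DIK}.

We now describe our symbols. Let $z_1,\dots,z_m\in\T$ be distinct, $m\ge1$, and let $\gamma_j,\delta_j\in\C$ satisfy $\re(\gamma_j+\delta_j)>-1$. Let $V\in C^\infty(\T)$ be complex valued, with $V_\pm(z)=\sum_{k\ge1}V_{\pm k}z^{\pm k}$. A \emph{Fisher--Hartwig symbol} is a function
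\begin{equation}\label{FH}
\phi=\phi_+\phi_-,\qquad
\phi_+=e^{V_0+V_+}\prod_{j=1}^m(1-z/z_j)^{\gamma_j},\qquad
\phi_-=e^{V_-}\prod_{j=1}^m(1-z_j/z)^{\delta_j},
\end{equation}
with principal branches. The customary parameters are $\alpha_j=(\gamma_j+\delta_j)/2$ and $\beta_j=(\gamma_j-\delta_j)/2$. For $r\in\Z^m$ set $\gamma_j^r=\gamma_j+r_j$, $\delta_j^r=\delta_j-r_j$, and
\begin{gather}
\phi^r_-=\phi_-\prod_j(1-z_j/z)^{-r_j},\qquad G_r=e^{V_0}\prod_jz_j^{r_j},\qquad
R_n^r=G_r^n\,n^{\sum_j\gamma_j^r\delta_j^r}E_r,\label{R}\\
E_r=e^{\sum_{k\ge1}kV_kV_{-k}}\prod_{i\ne j}(1-z_j/z_i)^{-\gamma_i^r\delta_j^r}
\prod_je^{-\delta_j^rV_+(z_j)-\gamma_j^rV_-(z_j)}\frac{\BG(1+\gamma_j^r)\BG(1+\delta_j^r)}{\BG(1+\gamma_j+\delta_j)},\label{E}
\end{gather}
where $\BG$ is the Barnes function. If $\sum r_j=0$, then the data $(G_r,\gamma^r_j,\delta^r_j)$, used in place of $(e^{V_0},\gamma_j,\delta_j)$, represent the same function $\phi$. So there is no loss of generality in assuming, as we always do, that
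\[
\beta_*\le\re\beta_j\le\beta_*+1\quad\text{for all }j,\qquad \beta_*:=\min_j\re\beta_j .
\]
The real number $\beta_*$ is arbitrary. Let $J_0=\{j:\re\beta_j=\beta_*\}$ and $J_1=\{j:\re\beta_j=\beta_*+1\}$. For $\ell=0,1$ let $\cM_\ell$ consist of the $r$ with $\sum r_j=\ell$ such that
\[
r_j\in\{0,1\}\ \text{ for }j\in J_0,\qquad r_j\in\{0,-1\}\ \text{ for }j\in J_1,\qquad r_j=0\ \text{ otherwise}.
\]
These are the minimizers of $\sum_j(\re\beta_j+r_j)^2$ subject to $\sum r_j=\ell$. Generically $J_1=\emptyset$, and then $\cM_0=\{0\}$. We call $\phi$ \emph{nondegenerate} if no $\gamma_j^r$ or $\delta_j^r$ with $r\in\cM_0$ is a negative integer. In that case
\begin{equation}\label{BT}
D_n[\phi]=\sum_{r\in\cM_0}R_n^r+o(\rho_n),\qquad\rho_n:=|R_n^0|,
\end{equation}
and every term of the sum has exact order $\rho_n$. This is the Basor--Tracy conjecture, proved by Ehrhardt \cite{E} for $\cM_0=\{0\}$ and by Deift, Its and Krasovsky \cite[Theorem 1.13]{DIK} in general. It is the only result on the asymptotics of determinants that our proofs use.

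The admissible size of a border is governed by the exponents
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_0=-1-2\beta_*,\qquad \kappa_j=\max\{\re\delta_j,\ \re\gamma_j+\kappa_0\}\quad(1\le j\le m),\\
\kappa'=\max_{1\le j\le m}\kappa_j,\qquad \kappa=\max\{\kappa_0,\kappa'\}.
\end{gathered}
\end{equation}
We write $[\psi/\phi_-^r]_a=\sum_{k\ge0}[1/\phi_-^r]_{-k}\,\psi_{k+a}$, where $1/\phi^r_-$ is expanded at infinity.

\begin{theorem}\label{T1}
Let $\phi$ be a nondegenerate Fisher--Hartwig symbol and let $q\ge1$. Assume that each of the borders $\psi=\psi^1,\dots,\psi^q$ satisfies one of the conditions
\begin{itemize}
\item[(i)] $\psi_k=O(k^s)$ for some $s<-\kappa$;
\item[(ii)] $\sum|\psi_k|^2<\infty$, and moreover $\kappa'<1/2$ and $\kappa_0\le0$.
\end{itemize}
Then the series $[\psi^b/\phi^r_-]_a$, $r\in\cM_0$, converge absolutely, and as $N\to\infty$,
\begin{equation}\label{main}
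D_N^B[\phi;\psi^1,\dots,\psi^q]=\sum_{r\in\cM_0}R_N^rF_r+o(\rho_N),\qquad
F_r=G_r^{-q}\det\Big([\psi^b/\phi_-^r]_{a-1}\Big)_{a,b=1}^q .
\end{equation}
\end{theorem}

\begin{remark}
The case $m=q=1$, $\gamma_1=\delta_1=0$ is \eqref{begil} for $\phi\in C^\infty$. The exponential error of \cite{BEGIL} cannot survive in the presence of singularities: for $\phi=(1-z)^\gamma(1-1/z)^\delta$, Lemma \ref{pure} below gives $D^B_{n+1}[\phi;z]/D_n[\phi]=\delta n/(n+\gamma)$. We do not treat degenerate symbols, which \eqref{BT} also excludes, and we do not try to minimize the smoothness of $V$.
\end{remark}

Our second theorem has no restriction on the size of the border. It concerns borders with a complete asymptotic expansion
\begin{equation}\label{border}
\psi_k\sim\zeta^{-k}k^s\big(1+c_1k^{-1}+c_2k^{-2}+\cdots\big),\qquad k\to\infty,\quad\zeta\in\T,\quad s\in\C.
\end{equation}
Every Fisher--Hartwig symbol, used as a border, is a finite linear combination of such borders and a rapidly decreasing one (see Section \ref{aux}). Since $D_N^B$ is linear in $\psi$, this covers the case where both $\phi$ and $\psi$ are singular. Put
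\[
\omega_{j+}=(1-z/z_j)^{\gamma_j},\qquad\omega_{j-}=(1-z_j/z)^{\delta_j},\qquad b_{j\pm}=\phi_\pm/\omega_{j\pm},
\]
and introduce the rational functions
\begin{equation}\label{AB}
\cA_n(z)=\sum_{r\in\cM_0}R_n^r\prod_j(1-z_j/z)^{r_j},\qquad
\cB_n(z)=G_0\sum_{r\in\cM_1}R_n^r\prod_j(1-z/z_j)^{-r_j}.
\end{equation}
Their coefficients are $O(\rho_n)$ and $O(n^{\kappa_0}\rho_n)$, respectively. Finally let
\[
H_n(\mu,\nu)=\frac{\Gamma(\mu)\,n^\mu}{\Gamma(\mu+\nu)}\quad(\mu\ne0,-1,\dots),\qquad
H_n(0,\nu)=\frac{\log n}{\Gamma(\nu)}+\Big(\frac1\Gamma\Big)'(\nu),
\]
and $H_n(\mu,\nu)=0$ for $\mu=-1,-2,\dots$.

\begin{theorem}\label{T2}
Let $\phi$ be a nondegenerate Fisher--Hartwig symbol and let $\psi$ satisfy \eqref{border}. Then, as $n\to\infty$,
\begin{equation}\label{main2}
D^B_{n+1}[\phi;\psi]=\sum_{r\in\cM_0}R_n^r\,\fp[\psi/\phi_-^r]_0+S_n+o\big(\rho_n(1+n^{\re s+\kappa(\zeta)})\big),
\end{equation}
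where $\kappa(\zeta)$ and $S_n$ are as follows.
\begin{itemize}
\item[(a)] If $\zeta\notin\{z_1,\dots,z_m\}$, then $\kappa(\zeta)=\kappa_0$ and $S_n=\zeta^{-n}n^s\,\cB_n(\zeta)/\phi_+(\zeta)$.
\item[(b)] If $\zeta=z_j$, choose the representation \eqref{FH} so that $j\notin J_1$, and put $\mu=\delta_j+s$. Then $\kappa(\zeta)=\kappa_j$ and
\[
S_n=\frac{\Gamma(1+\gamma_j)}{\Gamma(\delta_j)}\,\frac{\cA_n(\zeta)}{b_{j-}(\zeta)}\,H_n(\mu,1+\gamma_j)
+\zeta^{-n}n^{2\beta_j-1}\,\frac{\cB_n(\zeta)}{b_{j+}(\zeta)}\,H_n(\mu+1,\gamma_j),
\]
where the second term is omitted if $j\in J_0$.
\end{itemize}
The finite part $\fp[\psi/\phi^r_-]_0$ is the Abel sum $\lim_{t\uparrow1}\sum_k[1/\phi^r_-]_{-k}\psi_kt^k$ in case (a), and in case (b) if $\re\mu<0$. If $\re\mu=0$, one first subtracts the unique multiple of $(1-t)^{-\mu}$, or of $\log(1-t)$ when $\mu=0$, that makes the limit exist. If $\re\mu>0$, the finite part is set equal to zero.
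\end{theorem}

The choice in (b) is always possible: if $j\in J_1$, lower $\beta_j$ by one and raise some $\beta_i$, $i\in J_0$, by one.

The term with $\cB_n$ couples the border to the singularities $z_i$, $i\in J_0$, even where the border is smooth, and it can dominate. For example, let $(\gamma_1,\delta_1)=(\frac43,\frac23)$, $(\gamma_2,\delta_2)=(-\frac13,\frac13)$ and $\psi=|z-z_1|^{-1/2}$. Then \eqref{BT} has a single term, and yet $D_N^B/D_N\sim C(z_2/z_1)^NN^{1/2}$ with $C\neq0$. Theorem \ref{T2} also shows that the exponent in condition (i) is optimal.

\begin{corollary}\label{sharp}
Let $\phi$ be nondegenerate, with $J_1=\emptyset$ and all $\delta_j\ne0$, and let $s$ be real. The ratio $D_N^B[\phi;\psi]/D_N[\phi]$ converges for every border with $\psi_k=O(k^s)$ if and only if $s<-\kappa$.
\end{corollary}

We apply Theorem \ref{T1} to the square lattice Ising model with couplings $J_h,J_v>0$. Let $S_{h,v}$ and $C_{h,v}$ be the hyperbolic sine and cosine of $2J_{h,v}/k_BT$, and let $k=S_hS_v$. Then $\langle\sigma_{0,0}\sigma_{N,N}\rangle=D_N[\widehat\phi\,]$. The formula of Au-Yang and Perk \cite{YP}, in the form derived in \cite[Section 5.3]{BEGIL}, reads $\langle\sigma_{0,0}\sigma_{N-1,N}\rangle=D_N^B[\widehat\phi;\widehat\psi]$, where
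\begin{equation}\label{isingsym}
\widehat\phi(z)=\frac{k-z^{-1}}{\sqrt{k^2+1-k(z+z^{-1})}},\qquad
\widehat\psi(z)=\frac{C_vz\widehat\phi(z)+C_h}{S_vz+S_h}.
\end{equation}
The low temperature case $k>1$ is treated in \cite{BEGIL}, where the case $k\le1$ is left for future work.

\begin{theorem}\label{T3}
For $0<k\le1$ the ratio $\langle\sigma_{0,0}\sigma_{N-1,N}\rangle/\langle\sigma_{0,0}\sigma_{N,N}\rangle$ tends to $C_v/(S_vC_h)$, and
\[
\langle\sigma_{0,0}\sigma_{N-1,N}\rangle\sim
\begin{cases}
\BG(\tfrac12)\BG(\tfrac32)\,N^{-1/4},&k=1,\\[1ex]
\dfrac{C_v}{S_vC_h}\,\dfrac{k^N}{(1-k^2)^{1/4}\sqrt{\pi N}},&k<1.
\end{cases}
\]
\end{theorem}

We include this as an illustration, not as a new physical fact. Asymptotics for $T\neq T_c$ appear in the physics literature \cite{CW}, and at $T=T_c$ there is an exact evaluation; see \cite{YP,W}.

\subsection{Outline}
Section \ref{S2} estimates the cofactors of the border uniformly. Their generating polynomial gives one row of the Riemann--Hilbert problem of \cite{BDJ}. Following the idea of local parametrices \cite{MMS,DIK}, we compare it near each $z_j$ with a model solution. We do not deform contours. Instead we work on $\T$, in algebras of distributions of the kind used by Ehrhardt and Silbermann \cite{ES,E}, and close the estimates by a compactness argument. This handles smooth $V$, and also the case $J_1\ne\emptyset$, in which $D_n[\phi]$ may vanish for infinitely many $n$. Section \ref{S3} proves the results stated above. Section \ref{S4} contains two appendices, on the model solution and on elementary asymptotics of sums.

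\section{Bordered Toeplitz determinants and the Riemann--Hilbert problem for a Fisher--Hartwig weight}\label{S2}

Throughout, $\phi$ is nondegenerate, $n$ is large, $\tau_n=n^{\kappa_0}$ and $\jb k=1+|k|$. We often use the inequality $\jb{k+l}^a\le\jb k^a\jb l^{|a|}$ for real $a$. We write $e_k(a)=(a)_k/k!$ for the coefficient of $t^k$ in $(1-t)^{-a}$. It has a complete asymptotic expansion beginning with
\begin{equation}\label{ek}
e_k(a)=k^{a-1}\big(1/\Gamma(a)+O(1/k)\big),
\end{equation}
locally uniformly in $a\in\C$.

\subsection{Two algebras of distributions}
Let $\cD$ be the space of distributions on $\T$, that is, of series $f=\sum f_kz^k$ with $|f|_M:=\sup_k|f_k|\jb k^{-M}<\infty$ for some $M\ge0$. A \emph{plus series} has $f_k=0$ for $k<0$, and a \emph{minus series} has $f_k=0$ for $k>0$. Let $\cD_+$ and $\cD_-$ consist of the $f\in\cD$ whose coefficients decrease rapidly as $k\to-\infty$ and as $k\to+\infty$, respectively. Each of them is a commutative and associative algebra under convolution of coefficients, because all sums involved converge absolutely. Moreover
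\[
\cD_+\cap\cD_-=C^\infty(\T).
\]
We never multiply an element of $\cD_+$ by an element of $\cD_-$ in this way unless one of them is smooth. The following facts are immediate, as are their analogues for minus series.
\begin{itemize}
\item[(D1)] For plus series, $|fg|_{2M+1}\le|f|_M|g|_M$.
\item[(D2)] For smooth $w$ we have $|wf|_M\le C|f|_M$. If $f$ is a plus series, then also $|[wf]_k|\le C_L|f|_M\jb k^{-L}$ for $k\le0$ and all $L$. The constants are uniform for $w$ in bounded subsets of $C^\infty$.
\item[(D3)] If the sum of a plus series $f$ extends smoothly to an open set $I\subset\T$ and $w\in C_c^\infty(I)$, then $wf$ is the pointwise product. (Let $t\uparrow1$ in $w(z)f(tz)$.)
\end{itemize}
We say that $f^{(n)}=o(\epsilon_n)$ \emph{in $\cD$} if $f^{(n)}/\epsilon_n$ is bounded in some norm $|\cdot|_M$ and tends to zero coefficientwise. Then $f^{(n)}/\epsilon_n\to0$ in $|\cdot|_{M+1}$. If $f^{(n)}/\epsilon_n$ is also bounded in $C^\infty$, it tends to zero in $C^\infty$.

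The functions $\phi_+$, $\omega_{j+}$, $b_{j+}$ and their reciprocals are regarded as plus series, and $\phi_-$, $\omega_{j-}$, $b_{j-}$ and their reciprocals as minus series. Let $\omega_j\in L^1(\T)$ be the pointwise product $\omega_{j+}\omega_{j-}$. On $I_j=\T\setminus\{z_i:i\ne j\}$ the functions $b_{j\pm}$ and
\[
b_j=b_{j+}b_{j-},\qquad\lambda_j=b_{j-}/b_{j+}
\]
are smooth and nonzero, so they multiply distributions with compact support in $I_j$. Fix a partition of unity $\sum\chi_j=1$ with $\chi_j\in C_c^\infty(I_j)$. Then $\chi_j=1$ near $z_j$, and $\chi_j\phi=(\chi_jb_j)\omega_j$.

\subsection{The cofactor polynomial}
Let $p_{n,k}$ be the cofactors of the first column of $(\phi_{k-l})_{k,l=0}^n$, and let $P_n(z)=\sum_{k=0}^np_{n,k}z^{-k}$. Identifying a border with the plus series $\sum\psi_kz^k$, we have
\begin{equation}\label{cof}
D^B_{n+1}[\phi;\psi]=\sum_{k=0}^np_{n,k}\psi_k=[P_n\psi]_0.
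\end{equation}
For $|\xi|>1$ let $\eta_\xi=(\xi^{-k})_{k\ge0}$ and $(\nabla_\xi\psi)_k=\psi_{k+1}-\xi^{-1}\psi_k$. In \eqref{def}, subtract from each row except the first $\xi^{-1}$ times the original row above it. This gives
\begin{equation}\label{red}
D^B_{n+q}[\phi;\eta_\xi,\psi^2,\dots,\psi^q]=D^B_{n+q-1}[(1-z/\xi)\phi;\nabla_\xi\psi^2,\dots,\nabla_\xi\psi^q].
\end{equation}
For $q=1$ this is Heine's formula $P_n(\xi)=D_n[(1-z/\xi)\phi]$. The symbol $(1-z/\xi)\phi$ has the same exponents and the same factor $\phi_-$ as $\phi$. By \eqref{E}, passing to it replaces $R_n^r$ by $R_n^r/\phi_-^r(\xi)$. Hence \eqref{BT} yields
\begin{equation}\label{heine}
\phi_-(\xi)P_n(\xi)=\cA_n(\xi)+o(\rho_n)\qquad\text{for each fixed }|\xi|>1.
\end{equation}
Our task is to extend this information to the circle.

A determinant with two equal columns vanishes, so $[\phi P_n]_{-l}=0$ for $1\le l\le n$. Thus
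\begin{equation}\label{gap}
\phi P_n=h_++z^{-n}h_-,
\end{equation}
with a plus series $h_+$ and a minus series $h_-$. We define two plus series and two minus series by
\begin{equation}\label{four}
A_+=h_+/\phi_+,\qquad B_+=z^nP_n\phi_+,\qquad A_-=P_n\phi_-,\qquad B_-=h_-/\phi_-.
\end{equation}
Note that $h_-$ and $B_-$ have no constant term.

\subsection{Comparison with a pure singularity}
The model solutions are the polynomials in $1/z$
\begin{equation}\label{uv}
u_j=\sum_{k=0}^n\frac{e_k(\delta_j)e_{n-k}(\gamma_j+1)}{e_n(\gamma_j+1)}\Big(\frac{z_j}z\Big)^k,\qquad
v_j=z_j^{-n}\sum_{k=0}^n\frac{e_k(\delta_j+1)e_{n-k}(\gamma_j)}{e_n(\delta_j+1)}\Big(\frac{z_j}z\Big)^k.
\end{equation}
Up to normalization and reversal, they are the classical hypergeometric biorthogonal polynomials; see \cite{HR}. Put
\[
K_{j+}=\sum_{k\ge0}(z/z_j)^k,\qquad K_{j-}=-\sum_{k<0}(z/z_j)^k,\qquad\Delta_j=K_{j+}-K_{j-}.
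\]
Thus $\Delta_j$ is the point mass at $z_j$. Put also
\[
\sigma_{j,n}=\frac{\Gamma(1+\gamma_j)}{\Gamma(\delta_j)}z_j^nn^{-1-2\beta_j},\qquad
\theta_{j,n}=-\frac{\Gamma(1+\delta_j)}{\Gamma(\gamma_j)}z_j^{-n}n^{-1+2\beta_j}.
\]
With $x_j=\re\beta_j-\beta_*\in[0,1]$ we have
\begin{equation}\label{sizes}
|n^{-1-2\beta_j}|=\tau_nn^{-2x_j},\qquad|n^{-1+2\beta_j}|=\tau_n^{-1}n^{2x_j-2}.
\end{equation}

\begin{lemma}\label{pure}
The products $\omega_ju_j$ and $\omega_jv_j$ have decompositions \eqref{gap}, with terms $h^u_\pm$ and $h^v_\pm$. Define $A^u_\pm,B^u_\pm$ and $A^v_\pm,B^v_\pm$ as in \eqref{four}, with $\omega_{j\pm}$ in place of $\phi_\pm$. Then for both signs
\[
A^u_\pm B^v_\pm-B^u_\pm A^v_\pm=d_n,
\]
where $d_n$ is a number tending to $1$. Moreover, in $\cD$,
\begin{align*}
A^u_\pm&=1+o(1),&B^u_\pm&=\sigma_{j,n}K_{j\pm}+o(\tau_nn^{-2x_j}),\\
B^v_\pm&=1+o(1),&A^v_\pm&=\theta_{j,n}(z/z_j)K_{j\pm}+o(\tau_n^{-1}n^{2x_j-2}).
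\end{align*}
\end{lemma}

The proof is an explicit computation, given in Section \ref{apppure}. The next lemma says that the solution for $\phi$ is locally a combination of the model solutions, with smooth coefficients.

\begin{lemma}\label{local}
The distributions
\begin{equation}\label{XY}
X_j=d_n^{-1}\big(\chi_jA_\pm B^v_\pm-\chi_j\lambda_jB_\pm A^v_\pm\big),\qquad
Y_j=d_n^{-1}\big(\chi_jB_\pm A^u_\pm-\chi_j\lambda_j^{-1}A_\pm B^u_\pm\big)
\end{equation}
do not depend on the sign. They are smooth functions supported in $\operatorname{supp}\chi_j$, and
\begin{gather}
\chi_jA_\pm=X_jA^u_\pm+\lambda_jY_jA^v_\pm,\qquad
\chi_jB_\pm=\lambda_j^{-1}X_jB^u_\pm+Y_jB^v_\pm,\label{inv}\\
\chi_jP_n=\frac{X_j}{b_{j-}}\,u_j+\frac{Y_j}{b_{j+}}\,v_j.\label{Ploc}
\end{gather}
\end{lemma}

\begin{proof}
Drop the index $j$, and denote the expressions in \eqref{XY} by $X_\pm,Y_\pm\in\cD_\pm$. By \eqref{four} and (D3),
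\begin{align*}
d_nb_+X_+&=z^n\chi\,(vh_+-bP_nh^v_+),&d_nb_+X_-&=\chi\,(bP_nh^v_--vh_-),\\
d_nb_-Y_+&=z^n\chi\,(bP_nh^u_+-uh_+),&d_nb_-Y_-&=\chi\,(uh_--bP_nh^u_-).
\end{align*}
Therefore $d_nb_+(X_+-X_-)=z^n\chi\,(v\cdot\phi P_n-bP_n\cdot\omega v)=0$, and likewise $Y_+=Y_-$. So $X$ and $Y$ lie in $\cD_+\cap\cD_-=C^\infty$. Substituting \eqref{XY} and using the determinant identity of Lemma \ref{pure} gives \eqref{inv}. Dividing the formula for $\chi A_-$ by $\phi_-$ in $\cD_-$ gives \eqref{Ploc}.
\end{proof}

\subsection{Asymptotics of the solution}
We first rewrite $\cB_n$.

\begin{lemma}\label{pf}
We have $\displaystyle\cB_n(z)=\sum_{j\in J_0}\frac{\sigma_{j,n}\,\cA_n(z_j)}{\lambda_j(z_j)}\,\frac1{1-z/z_j}$.
\end{lemma}

\begin{proof}
Both sides vanish at infinity, and their only possible poles are simple ones at the $z_j$, $j\in J_0$. Fix such a $j$. The elements of $\cM_1$ that contribute to this pole are the $r'$ obtained from an $r\in\cM_0$ with $r_j=0$ by raising $r_j$ to $1$. From \eqref{R}, \eqref{E} and $\BG(x+1)=\Gamma(x)\BG(x)$ we get
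\[
G_0R_n^{r'}\prod_{i\ne j}(1-z_j/z_i)^{-r_i}=\frac{\sigma_{j,n}}{\lambda_j(z_j)}\,R_n^r\prod_{i\ne j}(1-z_i/z_j)^{r_i}.
\]
Sum over these $r$. The terms of $\cA_n$ with $r_j=1$ vanish at $z_j$, so the residues agree.
\end{proof}

When $\cA_n$ and $\cB_n$ are used as distributions, they stand for their expansions at infinity.

\begin{proposition}\label{key}
In $\cD$ we have $A_-=\cA_n+o(\rho_n)$ and $B_-=\cB_n+o(\tau_n\rho_n)$. The series $A_+/\rho_n$ and $B_+/(\tau_n\rho_n)$ are bounded in some norm $|\cdot|_M$, and $A_+-A_-$ is a linear combination of the $\Delta_j$ up to $o(\rho_n)$. The functions $X_j/\rho_n$ and $Y_j/(\tau_n\rho_n)$ are bounded in $C^\infty$, and in $C^\infty$
\begin{equation}\label{XYas}
X_j=\chi_j\cA_n+o(\rho_n)\quad(j\notin J_1),\qquad Y_j=\chi_j\cB_n+o(\tau_n\rho_n)\quad(j\notin J_0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a gain of regularity.} By Lemma \ref{pure} and \eqref{sizes} there is an $M\geq1$ such that $A^u_\pm$, $B^v_\pm$, $\tau_n^{-1}B^u_\pm$ and $\tau_nA^v_\pm$ are bounded in $|\cdot|_{M-1}$ for all $j$. Put
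\[
\cN_n=\sum_\pm\big(|A_\pm|_M+\tau_n^{-1}|B_\pm|_M\big).
\]
This is finite, as one sees by summing \eqref{inv} over $j$. Apply (D1) and (D2) to \eqref{XY}, using the plus sign for the Fourier coefficients of index $k\le0$ and the minus sign for $k\ge0$. We find that
\begin{equation}\label{ell}
X_j=O(\cN_n)\quad\text{and}\quad Y_j=O(\tau_n\cN_n)\qquad\text{in }C^\infty.
\end{equation}
Inserting this into \eqref{inv} gives
\begin{equation}\label{gain}
|A_\pm|_{M-1}+\tau_n^{-1}|B_\pm|_{M-1}\le C\cN_n.
\end{equation}
By Lemma \ref{pure} it also gives, in $\cD$,
\begin{align}
\chi_jA_\pm&=X_j+\theta_{j,n}\lambda_jY_j\,(z/z_j)K_{j\pm}+o(\cN_n),\label{Aj}\\
\chi_jB_\pm&=Y_j+\sigma_{j,n}\lambda_j^{-1}X_jK_{j\pm}+o(\tau_n\cN_n).\label{Bj}
\end{align}
By \eqref{sizes}, the middle term of \eqref{Aj} is absorbed by the error unless $j\in J_1$, and that of \eqref{Bj} is absorbed unless $j\in J_0$. Subtracting the formulae for the two signs and summing over $j$, we obtain
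\begin{align}
A_+-A_-&=\sum_{j=1}^m t_{j,n}\Delta_j+o(\cN_n),\label{Ajump}\\
B_+-B_-&=\sum_{j\in J_0}\frac{\sigma_{j,n}X_j(z_j)}{\lambda_j(z_j)}\Delta_j+o(\tau_n\cN_n),\label{Bjump}
\end{align}
with certain numbers $t_{j,n}$.

\emph{Step 2: $\cN_n=O(\rho_n)$.} Suppose that $\rho_n/\cN_n\to0$ along a subsequence, and restrict to it. The functions $A_-/\cN_n$ are locally bounded on $1<|\xi|\le\infty$, and they tend to zero at each finite point by \eqref{heine}. By Vitali's theorem, $A_-=o(\cN_n)$ in $\cD$.

The coefficients of $z^{-1},\dots,z^{-m}$ in \eqref{Ajump} now form a Vandermonde system, which gives $t_{j,n}=o(\cN_n)$. Hence $A_+=o(\cN_n)$. If $j\in J_0$, then $j\notin J_1$, so \eqref{Aj} gives $X_j=o(\cN_n)$ in $\cD$, and by \eqref{ell} also in $C^\infty$. Then \eqref{Bjump} gives $B_+-B_-=o(\tau_n\cN_n)$. No power of $z$ occurs in both $B_+$ and $B_-$, so $B_\pm=o(\tau_n\cN_n)$.

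Thus $A_\pm/\cN_n$ and $B_\pm/(\tau_n\cN_n)$ tend to zero coefficientwise. By \eqref{gain} they tend to zero in $|\cdot|_M$. This contradicts the definition of $\cN_n$.

\emph{Step 3: identification.} We may now replace $\cN_n$ by $\rho_n$ in \eqref{ell}--\eqref{Bjump}. Vitali's theorem and \eqref{heine} give $A_-=\cA_n+o(\rho_n)$ in $\cD$. If $j\notin J_1$, then $\cA_n$ has no pole on $\operatorname{supp}\chi_j$, and \eqref{Aj} and \eqref{ell} give the formula for $X_j$. Insert it into \eqref{Bjump} and keep the negative powers of $z$. By Lemma \ref{pf} the result is $B_-=\cB_n+o(\tau_n\rho_n)$. Finally, \eqref{Bj} and \eqref{ell} give the formula for $Y_j$.
\end{proof}

\begin{corollary}\label{cofbound}
In $\cD$ we have
\begin{equation}\label{Pas}
P_n=\sum_{r\in\cM_0}R_n^r/\phi_-^r+o(\rho_n).
\end{equation}
For $0\le k\le n/2$,
\begin{equation}\label{pb}
|p_{n,k}|\le C\rho_n\jb k^{\kappa'-1},\qquad|p_{n,n-k}|\le C\rho_nn^{\kappa_0}\jb k^{\kappa'-\kappa_0-1}.
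\end{equation}
Moreover $[1/\phi_-^r]_{-k}=O(\jb k^{\kappa'-1})$ for $r\in\cM_0$ and all $k\ge0$.
\end{corollary}

\begin{proof}
Formula \eqref{Pas} follows from $P_n=A_-/\phi_-$. By \eqref{ek} and \eqref{uv}, for all $k\in\Z$,
\[
|[u_j]_{-k}|\le Cn^{-\re\gamma_j}\jb k^{\re\delta_j-1}\jb{n-k}^{\re\gamma_j},\qquad
|[v_j]_{-k}|\le Cn^{-\re\delta_j}\jb k^{\re\delta_j}\jb{n-k}^{\re\gamma_j-1}.
\]
Shifting $k$ by $l$ changes these majorants by at most a fixed power of $\jb l$. So the bounds persist after multiplication by a bounded family of smooth functions. Summing \eqref{Ploc} over $j$, we get for $0\le k\le n/2$
\begin{align*}
|p_{n,k}|&\le C\rho_n\sum_j\big(\jb k^{\re\delta_j-1}+n^{2x_j-2}\jb k^{\re\delta_j}\big),\\
|p_{n,n-k}|&\le C\rho_nn^{\kappa_0}\sum_j\big(n^{-2x_j}\jb k^{\re\gamma_j}+\jb k^{\re\gamma_j-1}\big).
\end{align*}
Inside the sums $n$ has nonpositive exponents, so it may be replaced by $\jb k$. Since $\re\delta_j+2x_j-1=\re\gamma_j+\kappa_0$, this gives \eqref{pb}. The same identity shows that $\re\delta_j^r\le\kappa_j$ for $r\in\cM_0$. The last claim follows because $\chi_j/\phi^r_-$ is a smooth multiple of the minus series $(1-z_j/z)^{-\delta_j^r}$.
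\end{proof}

\section{Asymptotics of bordered Toeplitz determinants}\label{S3}

\subsection{Proof of Theorem \ref{T1}}
Under either condition, a border belongs to the Banach space $\mathcal X$ with norm $\sum|\psi_k|\jb k^{\kappa'-1}$. By Corollary \ref{cofbound} the series in the theorem converge absolutely, and
\[
\Lambda_r(\psi^1,\dots,\psi^q)=\det\big([\psi^b/\phi^r_-]_{a-1}\big)_{a,b=1}^q
\]
is a continuous multilinear form on $\mathcal X$. Write $\Omega_n(\psi^1,\dots,\psi^q)=D^B_{n+q}[\phi;\psi^1,\dots,\psi^q]$. Since $R^r_{n+q}\sim G_r^qR_n^r$, we must show that
\begin{equation}\label{goal}
\Omega_n=\sum_{r\in\cM_0}R_n^r\Lambda_r+o(\rho_n).
\end{equation}

\emph{One border.} Assume (i). By \eqref{pb}, the terms of \eqref{cof} with $k>n/2$ contribute at most
\[
C\rho_nn^{s+\kappa_0}\sum_{k\le n}\jb k^{\kappa'-\kappa_0-1}\le C\rho_nn^{s+\kappa}\log n=o(\rho_n).
\]
For the other terms, \eqref{Pas}, \eqref{pb} and dominated convergence give \eqref{goal}.

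Assume (ii). Since $\kappa_0\le0$, both bounds in \eqref{pb} are $O(\rho_n\jb k^{\kappa'-1})$. Since $\kappa'<1/2$, the error in \eqref{Pas}, divided by $\rho_n$, is bounded in $\ell^2$. It therefore tends to zero weakly in $\ell^2$, which is \eqref{goal}.

\emph{Several borders.} Call the borders $\eta_\xi$ geometric. The row operations that gave \eqref{red} also give
\[
\Lambda_r(\eta_\xi,\psi^2,\dots,\psi^q)=\Lambda_r(\nabla_\xi\psi^2,\dots,\nabla_\xi\psi^q)/\phi^r_-(\xi).
\]
The operator $\nabla_\xi$ preserves (i) and (ii), and it maps a geometric border to a multiple of itself. By \eqref{red} and induction on $q$, formula \eqref{goal} holds whenever at most one border is not geometric.

Replacing $(\psi^1,\dots,\psi^q)$ by $(1,z\psi^1,\dots,z\psi^q)$ changes neither $\Omega_n$ nor $\Lambda_r$. So we may assume $q\ge|\cM_0|$. It suffices to prove \eqref{goal} along subsequences on which each $R_n^r/\rho_n$ has a limit $C_r$. Here $|C_0|=1$. Put $\Lambda=\sum C_r\Lambda_r$. For $\eta=(\eta_{\xi_1},\dots,\eta_{\xi_q})$,
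\[
\Lambda(\eta)=\prod_{a<b}(\xi_b^{-1}-\xi_a^{-1})\cdot\sum_{r\in\cM_0}C_r\prod_{a=1}^q\phi_-^r(\xi_a)^{-1}.
\]
The last sum is not identically zero. To see this, choose $\xi$ at which the values $\phi^r_-(\xi)$ are distinct, set $p$ of the $\xi_a$ equal to $\xi$, and send the others to infinity. If the sum vanished identically, we would get $\sum_rC_r\phi^r_-(\xi)^{-p}=0$ for $0\le p\le q$, and all $C_r$ would vanish.

Fix $\eta$ with $\Lambda(\eta)\ne0$. Then $\Omega_n(\eta)\ne0$ for large $n$ in the subsequence. Let $\eta^{a,b}$ be the tuple $\eta$ with its $a$-th entry replaced by $\psi^b$. Multiply the matrix of $\Omega_n(\psi^1,\dots,\psi^q)$ on the left by the inverse of the matrix of $\Omega_n(\eta)$. The product is block triangular, and Cramer's rule gives
\[
\Omega_n(\psi^1,\dots,\psi^q)=\Omega_n(\eta)^{1-q}\det\big(\Omega_n(\eta^{a,b})\big)_{a,b=1}^q.
\]
Hence $\Omega_n/\rho_n$ converges to $\Lambda'(\psi^1,\dots,\psi^q):=\Lambda(\eta)^{1-q}\det(\Lambda(\eta^{a,b}))$. Both $\Lambda$ and $\Lambda'$ are continuous multilinear forms on $\mathcal X$. They agree on geometric borders, where both are the limit of $\Omega_n/\rho_n$. Geometric borders span a dense subspace of $\mathcal X$, because a functional that annihilates them is a power series vanishing in the unit disc. So $\Lambda'=\Lambda$. \qed

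\subsection{Proof of Theorem \ref{T2}}
By Lemma \ref{mult}, the coefficients of $(1-z/\zeta)^L\psi$ are $O(k^{\re s-L})$ for every $L$. So $\psi$ is smooth on the closed disc away from $\zeta$. Let $\chi\in C^\infty(\T)$ equal $1$ near $\zeta$. Then $(1-\chi)\psi$ is smooth, and it is the limit in $C^\infty$ of $(1-\chi)\psi(t\,\cdot)$ as $t\uparrow1$. By \eqref{cof} and \eqref{Pas},
\begin{equation}\label{split}
D^B_{n+1}[\phi;\psi]=\sum_{r\in\cM_0}R_n^r\lim_{t\uparrow1}\Big[\frac{1-\chi}{\phi^r_-}\,\psi(t\,\cdot)\Big]_0+[\chi P_n\psi]_0+o(\rho_n).
\end{equation}
The Abel means in the theorem are $[\psi(t\,\cdot)/\phi^r_-]_0$. It remains to show that $[\chi P_n\psi]_0$ supplies $S_n$ and the finite parts of $[(\chi/\phi^r_-)\psi(t\,\cdot)]_0$.

\emph{Case (a).} Choose $\chi$ to vanish near all the $z_j$. Multiplying \eqref{gap} by $\chi/\phi$ gives
\[
\chi P_n=w+z^{-n}\widetilde w,\qquad w=\frac\chi{\phi_-}A_+,\qquad\widetilde w=\frac\chi{\phi_+}B_-.
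\]
By \eqref{four} we also have
\[
w=\frac\chi{\phi_-}A_--z^{-n}\frac\chi{\phi_+}B_-,\qquad\widetilde w=\frac\chi{\phi_+}B_+-z^n\frac\chi{\phi_-}A_+.
\]
Apply (D2) and Proposition \ref{key}. The first formula for $w$ gives $|w_k|\le C_L\rho_n\jb k^{-L}$ for $k\le0$. The second gives $|w_k|\le C_L\rho_n(\jb k^{-L}+\tau_n(n+k)^{-L})$ for $k\ge0$. So $w/\rho_n$ is bounded in $C^\infty$, and in the same way so is $\widetilde w/(\tau_n\rho_n)$. Since $\chi\Delta_j=0$, Proposition \ref{key} now gives
\[
w=\chi\cA_n/\phi_-+o(\rho_n),\qquad\widetilde w=\chi\cB_n/\phi_++o(\tau_n\rho_n)\qquad\text{in }C^\infty.
\]
By Lemma \ref{mult},
\[
[\chi P_n\psi]_0=[w\psi]_0+[\widetilde w\psi]_n=\sum_{r\in\cM_0}R_n^r\Big[\frac\chi{\phi_-^r}\,\psi\Big]_0+S_n+o\big(\rho_n(1+n^{\re s+\kappa_0})\big).
\]
The functions $\chi/\phi^r_-$ are smooth, so the brackets in the sum are the required Abel limits.

\emph{Case (b).} Take $\chi=\chi_j$, and write $\gamma,\delta$ for $\gamma_j,\delta_j$. By \eqref{Ploc}, $\chi P_n=wu_j+\widetilde wv_j$ with $w=X_j/b_{j-}$ and $\widetilde w=Y_j/b_{j+}$. For smooth $f$, formula \eqref{uv} gives
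\[
[fu_j\psi]_0=\frac1{e_n(\gamma+1)}\sum_{k=0}^na_ke_{n-k}(\gamma+1),\qquad a_k=\zeta^ke_k(\delta)[f\psi]_k.
\]
By Lemma \ref{mult}, $a_k$ has a complete expansion with leading term $k^{\mu-1}f(\zeta)/\Gamma(\delta)$. Lemma \ref{ces} gives, uniformly for $f$ in bounded subsets of $C^\infty$,
\begin{equation}\label{upart}
[fu_j\psi]_0=a_*(f)+\frac{\Gamma(1+\gamma)}{\Gamma(\delta)}f(\zeta)H_n(\mu,1+\gamma)+o(1+n^{\re\mu}).
\end{equation}
The linear functional $a_*$ is bounded on bounded subsets of $C^\infty$, and hence continuous. The same two lemmas give
\begin{equation}\label{vpart}
[fv_j\psi]_0=\zeta^{-n}n^{2\beta_j-1}\big(f(\zeta)H_n(\mu+1,\gamma)+O(1)+o(n^{\re\mu+1})\big).
\end{equation}

Use \eqref{vpart} with $f=\widetilde w/(\tau_n\rho_n)$. Since $x_j<1$, the term $O(1)$ contributes $O(\rho_nn^{2x_j-2})=o(\rho_n)$. The last term contributes $o(\rho_nn^{\re(s+\gamma)+\kappa_0})$. If $j\notin J_0$, then \eqref{XYas} turns the main term into the second term of $S_n$, up to the error in \eqref{main2}. If $j\in J_0$, then $x_j=0$, and the whole contribution is $O(\rho_n(n^{-2}\log n+n^{\re\mu-1}))$, which is within that error.

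Use \eqref{upart} with $f=w/\rho_n$. By \eqref{XYas}, $w=\sum_{r\in\cM_0}R_n^rf^r+o(\rho_n)$ in $C^\infty$, where $f^r=\chi\omega_{j-}/\phi^r_-$ is smooth because $r_j\ge0$. We obtain the first term of $S_n$ and the sum $\sum R_n^ra_*(f^r)$. If $\re\mu>0$, this sum and the sum in \eqref{split} are within the error.

Let $\re\mu\le0$ and $f=f^r$. Then
\[
\sum_{k\ge0}a_kt^k-\Big[\frac\chi{\phi^r_-}\,\psi(t\,\cdot)\Big]_0=\sum_{k,p\ge0}\zeta^ke_k(\delta)\,f_{k-p}\,\psi_p\,(t^k-t^p).
\]
We have $|t^k-t^p|\le(1-t)|k-p|\,t^{\min(k,p)}$, and $f_l$ decreases rapidly. So the right side is $O\big((1-t)\sum_p\jb p^{-1}t^p\big)$, which tends to zero as $t\uparrow1$. By the description of $a_*$ in Lemma \ref{ces}, the finite part of $[(\chi/\phi^r_-)\psi(t\,\cdot)]_0$ exists and equals $a_*(f^r)$. \qed

\subsection{Proof of Corollary \ref{sharp}}
If $s<-\kappa$, the ratio converges by Theorem \ref{T1} and \eqref{BT}. For the converse it suffices to treat $s=-\kappa$. Choose $\zeta$ with $\kappa(\zeta)=\kappa$, and let $\psi_k=\zeta^{-k}(k+1)^{-\kappa+\mathrm iy}$. In case (b), choose the real number $y$ so that neither $\mu$ nor $\mu+\gamma_j$ is real.

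Since $\cA_n=R_n^0$, Lemma \ref{pf} shows that $S_n/R_n^0$ is a finite sum of terms $Cw^nn^\vartheta$ with $\re\vartheta\le0$ and distinct $w\in\T$. The terms from $\cB_n$ have $w=z_i/\zeta\ne1$, $i\in J_0$. The term from $\cA_n$ has $w=1$ and $\vartheta=\mu\ne0$. All the constants $C$ are nonzero, because the $\delta_i$ are nonzero and $\phi$ is nondegenerate. At least one term has $\re\vartheta=0$, by the choice of $\zeta$; note here that $\kappa_j=\re\delta_j$ for $j\in J_0$.

Such a sum has no limit. Indeed, divide it by $w^nn^\vartheta$ for a term with $\re\vartheta=0$. The logarithmic means of the quotient tend to $C$, whereas they would tend to zero if the sum converged. By \eqref{main2} and \eqref{BT}, the ratio $D_N^B/D_N$ has no limit either. \qed

\subsection{Next-to-diagonal Ising correlations: proof of Theorem \ref{T3}}
In this subsection $k=S_hS_v\le1$. Put $\phi(z)=\widehat\phi(z/k)$, $\psi(z)=\widehat\psi(z/k)$ and $c=-S_h^2$. From \eqref{isingsym},
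\[
\phi=\phi_+\phi_-,\qquad\phi_+=k(1-z)^{-1/2},\qquad\phi_-=(1-1/z)(1-k^2/z)^{-1/2}.
\]
Both factors are analytic near the negative real axis, and $c\phi(c)=-kC_h/C_v$. Hence
\[
\psi(z)=\frac{C_v}{S_v}\,\frac{z\phi(z)-c\phi(c)}{z-c},
\]
which has no pole at $c$. For $k<1$, the functions $\widehat\phi$ and $\widehat\psi$ are therefore analytic in $k<|z|<1/k$ and continuous up to $|z|=1/k$. So the rescaling multiplies their $l$-th Fourier coefficients by $k^{-l}$. This conjugates the matrices by a diagonal matrix and changes neither determinant.

The symbol $\phi$ has a single, nondegenerate singularity at $1$. Up to a smooth function, $\psi$ is a smooth multiple of $(1-z)^\gamma(1-1/z)^\delta$. By \eqref{kappa} and \eqref{om},
\[
\begin{array}{llll}
k=1:&(\gamma,\delta)=(-\tfrac12,\tfrac12),&\kappa=\tfrac12,&\psi_l=O(l^{-1}),\\[.5ex]
k<1:&(\gamma,\delta)=(-\tfrac12,1),&\kappa=1,&\psi_l=O(l^{-3/2}).
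\end{array}
\]
So condition (i) of Theorem \ref{T1} holds. To compute $F_0$, write
\[
\frac{S_v}{C_v}\psi=\phi_-\Pi+c\phi_+(c)\frac{\phi_-(z)-\phi_-(c)}{z-c},\qquad\Pi(z)=\frac{z\phi_+(z)-c\phi_+(c)}{z-c}.
\]
The second summand is bounded and analytic in $|z|>1$ and vanishes at infinity, so it does not affect the border. The function $\Pi$ lies in the Hardy space $H^1$. The quotient $\phi_-(z)/\phi_-(z/t)$ stays bounded on $\T$ as $t\uparrow1$, because $|1-1/z|\le2|1-t/z|$. Abel's theorem and dominated convergence give
\[
[\psi/\phi_-]_0=\frac{C_v}{S_v}\lim_{t\uparrow1}\Big[\frac{\phi_-(z)\Pi(z)}{\phi_-(z/t)}\Big]_0=\frac{C_v}{S_v}\Pi(0)=\frac{C_v}{S_v}\cdot\frac k{C_h}.
\]
Since $G_0=k$, we get $F_0=C_v/(S_vC_h)$, which equals $1$ when $k=1$. Finally, \eqref{R} and \eqref{E} give $R_N^0=\BG(\frac12)\BG(\frac32)N^{-1/4}$ for $k=1$, and $R_N^0=k^N(1-k^2)^{-1/4}(\pi N)^{-1/2}$ for $k<1$. \qed

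\section{Appendices}\label{S4}

\subsection{The model solution: proof of Lemma \ref{pure}}\label{apppure}
Rotating the singularity from $1$ to $z_j$ replaces $z$ by $z/z_j$, multiplies $B^u_\pm$ by $z_j^n$ and multiplies $A^v_\pm$ by $z_j^{-n}$. So we may take $z_j=1$ and drop the index $j$. The Fourier coefficients of $\omega$ are given by the classical beta integral
\begin{equation}\label{om}
\omega_l=\frac{(-1)^l\,\Gamma(1+\gamma+\delta)}{\Gamma(1+\gamma-l)\Gamma(1+\delta+l)}
=-\frac{\sin\pi\gamma}\pi\,\Gamma(1+\gamma+\delta)\frac{\Gamma(l-\gamma)}{\Gamma(1+\delta+l)},
\end{equation}
where the second form holds for large $l>0$. Since $[u]_{-k}=(-n)_k(\delta)_k/(k!\,(-n-\gamma)_k)$, the Pfaff--Saalsch\"utz formula gives
\begin{align*}
[\omega u]_l&=\omega_l\;{}_3F_2(-n,\delta,l-\gamma;\,1+\delta+l,-n-\gamma;\,1)
=\omega_l\,\frac{(l+1)_n(1+\gamma+\delta)_n}{(1+\delta+l)_n(1+\gamma)_n}\\
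&=\frac{(-1)^l(l+1)_n\,\Gamma(n+1+\gamma+\delta)}{(1+\gamma)_n\,\Gamma(1+\gamma-l)\,\Gamma(n+1+\delta+l)}.
\end{align*}
This holds first for generic parameters, and the last form extends by continuity to all admissible ones. It vanishes for $-n\le l\le-1$. So $\omega u=h_+^u+z^{-n}h^u_-$, and reading off the other coefficients we find
\[
h^u_+=d_n\sum_{l\ge0}e_l(-\gamma)\frac{(n+1)_l}{(n+1+\delta)_l}z^l,\qquad
h^u_-=-d_n'\sum_{l\ge0}e_l(1-\delta)\frac{(n+1)_l}{(n+2+\gamma)_l}z^{-l-1},
\]
where
\[
d_n=\frac{n!\,\Gamma(n+1+\gamma+\delta)}{\Gamma(n+1+\gamma)\Gamma(n+1+\delta)},\qquad
d_n'=g\,\frac{n!\,\Gamma(n+1+\gamma+\delta)}{\Gamma(n+1+\gamma)\Gamma(n+2+\gamma)},\qquad g=\frac{\Gamma(1+\gamma)}{\Gamma(\delta)}.
\]
By Stirling's formula, $d_n\to1$ and $n^{1+2\beta}d_n'\to g$. For fixed $a$, the ratio $(n+1)_l/(n+1+a)_l$ tends to $1$ for each $l$, and it is $O(\jb l^{|\re a|})$ uniformly for large $n$. Similarly $n^{1-a}e_{n-l}(a)$ tends to $1/\Gamma(a)$, and it is $O(\jb l^{|\re a-1|})$ for $0\le l\le n$. Consequently, in $\cD$,
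\[
h^u_+\to\omega_+,\qquad u\to1/\omega_-,\qquad n^{1+2\beta}z^nu\to gK_+/\omega_+,\qquad n^{1+2\beta}h^u_-\to gK_-\omega_-.
\]
By (D1), these give the assertions about $A^u_\pm$ and $B^u_\pm$.

Let a tilde denote the exchange of $\gamma$ and $\delta$. Then $v(z)=z^{-n}\widetilde u(1/z)$ and $\omega(z)=\widetilde\omega(1/z)$. Hence $\omega v$ has a decomposition \eqref{gap}, and
\[
h^v_\pm(z)=\widetilde h^u_\mp(1/z),\qquad A^v_\pm(z)=\widetilde B^u_\mp(1/z),\qquad B^v_\pm(z)=\widetilde A^u_\mp(1/z).
\]
Since $K_\mp(1/z)=-zK_\pm(z)$, the assertions about $A^v_\pm$ and $B^v_\pm$ follow.

Finally, the two determinants in the lemma are the plus series $z^n(vh^u_+-uh^v_+)$ and the minus series $uh^v_--vh^u_-$. Their difference is $z^n(v\cdot\omega u-u\cdot\omega v)=0$. So both equal one constant. At $z=0$ we have $z^nv=1$, $h^u_+=d_n$ and $h^v_+=0$, and therefore the constant is $d_n$. \qed

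\subsection{Auxiliary results}\label{aux}
A family of asymptotic expansions is called \emph{uniform} if each coefficient, and the constant in each remainder estimate, is bounded over the family.

\begin{lemma}\label{mult}
Let $f\in\cD$ satisfy $f_k\sim\zeta^{-k}\sum_{p\ge0}c_pk^{s-p}$ as $k\to+\infty$, where $\zeta\in\T$, and let $w\in C^\infty(\T)$. Then $[wf]_k$ has an expansion of the same form, with leading coefficient $c_0w(\zeta)$. It is uniform for $w$ in bounded subsets of $C^\infty$.
\end{lemma}

\begin{proof}
In $[wf]_k=\sum_lw_lf_{k-l}$, the terms with $|l|>k/2$ contribute $O(k^{-L})$ for every $L$. In the other terms, insert the expansion of $f_{k-l}$ and expand $(1-l/k)^{s-p}$ by Taylor's formula. The sums $\sum_l w_l\zeta^ll^i$ that arise converge rapidly, so they may be extended to all $l$. The sum with $i=0$ is $w(\zeta)$.
\end{proof}

A Fisher--Hartwig symbol equals $\sum_j(\chi_jb_j)\omega_j$. By \eqref{om} and Lemma \ref{mult}, the border given by the $j$-th term is either rapidly decreasing or a multiple of a border \eqref{border}, with $\zeta=z_j$ and $s=-1-\gamma_j-\delta_j$. This justifies the statement made after \eqref{border}.

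For $\mu\ne0,-1,\dots$ put $\ell_\mu(t)=\Gamma(\mu)(1-t)^{-\mu}$. For $p=0,1,\dots$ put $\ell_{-p}(t)=\frac{(-1)^p}{p!}(1-t)^p\log\frac1{1-t}$. In both cases the coefficient of $t^k$ in $\ell_\mu$ is $\Gamma(k+\mu)/k!$ for large $k$. The next lemma is an instance of Darboux's method.

\begin{lemma}\label{ces}
Let $\mu,\nu\in\C$, and let the sequence $(a_k)_{k\geq0}$ satisfy $a_k\sim\sum_{p\ge0}c_pk^{\mu-1-p}$. Then
\[
n^{1-\nu}\sum_{k=0}^na_ke_{n-k}(\nu)=\frac{a_*}{\Gamma(\nu)}+c_0H_n(\mu,\nu)+o(1+n^{\re\mu}),
\]
where $a_*=\lim_{t\uparrow1}\big(\sum a_kt^k-c_0\ell_\mu(t)\big)$ if $\re\mu\le0$, and $a_*=0$ otherwise. For a termwise bounded family of sequences with uniform expansions, $a_*$ is bounded and the error is uniform.
\end{lemma}

\begin{proof}
Fix a large $L$. Matching the expansions term by term, we can write
\[
\sum_ka_kt^k=\sum_{p<L}c_p'\ell_{\mu-p}(t)+\varrho(t),\qquad c_0'=c_0,\qquad\varrho_k=O(\jb k^{\re\mu-1-L}).
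\]
If $\re\mu\le0$, then $\ell_{\mu-p}(t)\to0$ as $t\uparrow1$ for $p\ge1$, and so $a_*=\varrho(1)$.

We need the coefficient of $t^n$ after multiplication by $(1-t)^{-\nu}$. By dominated convergence, $n^{1-\nu}\sum_{k\le n}\varrho_ke_{n-k}(\nu)\to\varrho(1)/\Gamma(\nu)$. If $\re\mu>0$, this term is within the error. The function $\ell_\mu$ contributes $\Gamma(\mu)e_n(\mu+\nu)$, or $\frac{(-1)^i}{i!}e_n'(\nu-i)$ if $\mu=-i$ is a nonpositive integer. By \eqref{ek}, which may be differentiated in $a$, this contribution is $n^{\nu-1}\big(H_n(\mu,\nu)+o(1+n^{\re\mu})\big)$. In the same way, the terms with $p\ge1$ contribute $n^{\nu-1}O(n^{\re\mu-1}\log n)$, which is within the error. All these estimates depend only on bounds for the $c_p'$ and the $\varrho_k$, which gives the uniformity.
\end{proof}

\end{document}
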